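\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{definition}{Definition}

\newcommand{\R}{{\mathbb R}}
\newcommand{\g}{\gamma}
\newcommand{\mca}{\mathcal A}
\newcommand{\F}{\mathcal F}
\newcommand{\dist}{\operatorname{dist}}

\title{A short proof of the equivalence of four properties of integrable billiards}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Darboux characterized Liouville nets on a Riemannian surface by the Graves property, and Blaschke and Zwirner characterized them by the Ivory property. Glutsyuk, Izmestiev, and Tabachnikov added a third characterization, by the Poritsky property of a convex curve.

We give a short self-contained proof that the four properties are equivalent. In a Liouville metric the two coordinates of a geodesic move independently, and the other three properties can be read off from this; the Ivory property comes from running one coordinate backwards. The three converse statements all pass through one Clairaut-type identity for the geodesics tangent to a leaf.
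\end{abstract}

\section{Introduction}

\subsection{Caustics, strings, and confocal conics}

A curve is a caustic of a billiard if the trajectories tangent to it remain tangent to it after reflection. The tables with a given convex caustic $\g$ are drawn by a pencil that stretches a closed string wrapped around $\g$.

When $\g$ is an ellipse, three classical facts hold. The pencil draws confocal ellipses (Graves). In a suitable parameter on $\g$, the two points where the string leaves $\g$ stay a constant amount apart (Poritsky \cite{Por}). A quadrilateral bounded by two ellipses and two hyperbolas of the confocal family has equal diagonals (Ivory). Moreover, the Euclidean metric has the Liouville form in elliptic coordinates. Glutsyuk, Izmestiev, and Tabachnikov \cite{GIT} showed that these four phenomena are equivalent on every Riemannian surface. The purpose of this note is to simplify the proof.

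\subsection{The four properties on a Riemannian surface}

Let $\mca$ be a closed annulus with a $C^\infty$ metric $g$ and a smooth foliation $\F_1$ by closed convex curves. Convex means that the geodesic curvature does not vanish. Let $\F_2$ be the orthogonal foliation, and let $\g$ be the inner boundary, toward which the leaves curve.

Label the leaves of $\F_1$ by $u\in[0,1]$, starting from $\g$, and the leaves of $\F_2$ by a periodic parameter $v$ of their endpoints on $\g$. We work on the universal cover, the strip $[0,1]\times\R$, where
\begin{equation}\label{metric}
g=E\,du^2+G\,dv^2,\qquad G_u>0 .
\end{equation}
The inequality expresses convexity, because the leaf $\g_c=\{u=c\}$ has curvature $G_u/(2G\sqrt E)$.

A \emph{ray} of $\g_c$ is a geodesic that starts on $\g_c$ in a tangent direction. It is \emph{positive} or \emph{negative} according to the initial sign of $dv$. As in \cite{GIT}, strings are considered only where they are uniquely determined. Namely, the string construction on $\g_c$ is \emph{defined} in a band $c<u\le c'$ if every point $P$ of the band lies on exactly one positive and one negative ray, and their origins $A_+(P)$, $A_-(P)$ depend smoothly on $P$. This is always so in a thin band (Lemma \ref{lem:rays}).

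Let $\sigma(v)$ be the arc length on $\g_c$, so that $\sigma'(v)^2=G(c,v)$ and $\sigma'>0$. Let $|A_\pm P|$ denote length along the rays. The string through $P$ exceeds the length of the closed leaf by
$$
L(P)=|A_+P|+|A_-P|-\bigl(\sigma(A_-)-\sigma(A_+)\bigr).
$$
The level curves of $L$ are the \emph{string curves} of $\g_c$. As $P$ runs along one of them, the map $A_+(P)\mapsto A_-(P)$ is the corresponding \emph{string diffeomorphism}.

\begin{definition}
The foliation $\F_1$ has the \emph{Graves property} if the string curves of each leaf are again leaves. A curve has the \emph{Poritsky property} if it has a regular $C^1$ parameter $t$ in which its string diffeomorphisms are translations.
\end{definition}

\begin{definition}
The net $(\F_1,\F_2)$ is a \emph{Liouville net} if, near every interior point,
\begin{equation}\label{liouville}
g=\bigl(U_1(u)-V_1(v)\bigr)\bigl(U_2(u)\,du^2+V_2(v)\,dv^2\bigr)
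\end{equation}
with smooth $U_i,V_i$. It has the \emph{Ivory property} if every net quadrilateral has equal diagonals:
$$
\dist\bigl((u_1,v_1),(u_2,v_2)\bigr)=\dist\bigl((u_1,v_2),(u_2,v_1)\bigr),
$$
where distances are measured in the strip.
\end{definition}

The form \eqref{liouville} does not depend on how $u$ and $v$ are parametrized. By Lemma \ref{lem:crit}, it holds on the whole closed strip once it holds near the interior points.

\begin{theorem}[{\cite[Theorem 1]{GIT}}]\label{thm:main}
The following conditions are equivalent:
\begin{itemize}
\item[(i)] $\F_1$ has the Graves property;
\item[(ii)] $\g$ has the Poritsky property, and $\F_1$ is the family of its string curves;
\item[(iii)] $(\F_1,\F_2)$ is a Liouville net;
\item[(iv)] $(\F_1,\F_2)$ has the Ivory property.
\end{itemize}
\end{theorem}

The second clause of (ii) is implicit in \cite[Theorem 1]{GIT} and explicit in the local version given there. It cannot be dropped, since a Euclidean circle is the inner leaf of many foliations that are not concentric. If the translation property is known only up to a certain length of the string, the theorem applies to the annulus swept by those strings.

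The proof gives slightly more. Conditions (i) and (iv) can be weakened to
\begin{itemize}
\item[(i$'$)] each interior leaf has a band in which its string curves are leaves;
\item[(iv$'$)] each interior point has a neighborhood in which all net quadrilaterals have equal diagonals.
\end{itemize}
In the other direction, (iii) implies that the string construction on every leaf is defined all the way to the outer boundary. Thus the annulus need not be thin.

\subsection{The version for germs}

Let $\g$ be a germ of a smooth convex curve at a point $O$ of a Riemannian surface. Its string curves form a foliation $\F_1$ on the concave side of $\g$. Let $\F_2$ be the orthogonal foliation.

\begin{theorem}[{\cite[Theorem 3]{GIT}}]\label{thm:local}
Conditions (i)--(iv), understood as holding near $O$ on the concave side of $\g$, are equivalent.
\end{theorem}

\subsection{Earlier proofs}

The equivalence of (i) and (iii) is due to Darboux \cite[Livre VI, Chap.~I]{Dar}; see also \cite[Section 5.5]{DR}. That of (iii) and (iv) is due to Zwirner \cite{Zw} and Blaschke \cite{Bla}, who do not need convexity; see \cite{IT} for a modern account.

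The proof in \cite{GIT} quotes Darboux's theorem and the implication (iii)$\Rightarrow$(iv), and follows Blaschke for (iv)$\Rightarrow$(iii). It derives (ii) from (i) using the invariant area form on the space of geodesics. It then derives (iii) from (ii) by integrating a nonlinear system obtained from the Euler--Lagrange equations. Agafonov \cite{Ag} has a shorter computation with the geodesic equation that serves for this last step: a geodesic net with an isothermal bisector net forces the Liouville form. This fact goes back to Dini \cite{Dini}.

We use none of these theorems, no symplectic geometry, and no nonlinear system. The tools are the first variation formula and the Maupertuis principle, together with Whitney's theorem on even functions to set up the case of germs.

Several ingredients are borrowed. The separation of variables in Lemma \ref{lem:clairaut} is Darboux's idea, and Section \ref{sect:LtoGP} is Liouville's integration of the geodesics. Differentiating the equality of the diagonals is Blaschke's device. The function $t_++t_-$ of Section \ref{sect:PtoL} appears in \cite{LT} and \cite[Lemma 3.1]{GIT}. A reflection of one coordinate was used by B\u{a}rbat \cite{Bar} to compare the energies of the straight coordinate diagonals, which are usually not geodesics.

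What seems to be new is the proof of the Ivory property by time reversal, the direct passage from Ivory to Graves, and the reduction of all the converse statements to the identity \eqref{clairaut}.

\subsection{Plan of the proof}

Section \ref{sect:prelim} contains a criterion for Liouville nets and the identity \eqref{clairaut}. In Section \ref{sect:Lto} we show that (iii) implies (i), (ii), and (iv). Sections \ref{sect:ItoG}, \ref{sect:GtoL}, and \ref{sect:PtoL} prove, respectively,
$$
\text{(iv$'$)}\Rightarrow\text{(i$'$)},\qquad
\text{(i$'$)}\Rightarrow\text{(iii)},\qquad
\text{(ii)}\Rightarrow\text{(iii)}.
$$
Since (i) implies (i$'$) and (iv) implies (iv$'$), this gives Theorem \ref{thm:main}. Germs are treated in Section \ref{sect:germs}.

\section{Liouville nets and a Clairaut identity}\label{sect:prelim}

Throughout the paper, $W=E/G$.

\begin{lemma}\label{lem:crit}
The net is Liouville if and only if $W_u/W$ and $WG_u$ do not depend on $v$. In this case $u$ and $v$ can be reparametrized so that, on the whole closed strip,
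\begin{equation}\label{normal}
g=\bigl(U(u)+V(v)\bigr)(du^2+dv^2).
\end{equation}
\end{lemma}

\begin{proof}
For the metric \eqref{liouville}, the two functions are $U_2'/U_2$ and $U_1'U_2$. Conversely, suppose that they do not depend on $v$ in the interior, and hence on the closed strip. The first condition gives $W=R(u)/S(v)$ with $R,S>0$, so $g=(G/S)(R\,du^2+S\,dv^2)$. By the second, $(G/S)_u=WG_u/R$ does not depend on $v$, so $G/S=U(u)+V(v)$. Take $\int\!\sqrt R\,du$ and $\int\!\sqrt S\,dv$ as the new parameters.
\end{proof}

The next lemma collects standard facts about strings. Put
$$
\varphi_\pm(P)=|A_\pm P|\pm\sigma(A_\pm),\qquad\text{so that}\qquad L=\varphi_++\varphi_- .
$$

\begin{lemma}\label{lem:rays}
For every $c<1$, the string construction on $\g_c$ is defined in a thin band, and $A_\pm(P)\to(c,v)$ as $P\to(c,v)$. Wherever it is defined, $\nabla\varphi_\pm(P)$ is the unit velocity of the ray $A_\pm P$ at $P$, and $\partial_u\varphi_\pm>0$.
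\end{lemma}

\begin{proof}
Along a geodesic, $2(E\dot u)\dot{}=E_u\dot u^2+G_u\dot v^2$, so $\ddot u>0$ whenever $\dot u=0$. Hence $\dot u>0$ on a ray, except at its origin.

Let $(u,v)$ be the point at signed distance $r$ from $(c,w)$ on the geodesic tangent to $\g_c$ there. Then $u-c=r^2k(w,r)$ with $k$ smooth and positive. Put $\rho=r\sqrt k$. The map $(w,r)\mapsto(v,\rho)$ fixes the line $r=0$ and has nonzero Jacobian along it, so it is a diffeomorphism near this line. The values $\rho=\pm\sqrt{u-c}$ give the two rays through a point close to $\g_c$. There are no others, since rays do not return.

Finally, let $\xi_\pm$ be the unit velocity at $P$. By the first variation formula, $d|A_\pm P|=\langle\xi_\pm,dP\rangle\mp d\sigma(A_\pm)$, that is, $\nabla\varphi_\pm=\xi_\pm$.
\end{proof}

\begin{lemma}\label{lem:clairaut}
Suppose that the string curves of $\g_c$ in some band are leaves, that is, $L=2X(u)$. Then in this band $\varphi_\pm=X(u)\pm\sigma(v)$, $X'>0$, and
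\begin{equation}\label{clairaut}
\bigl(G(u,v)-G(c,v)\bigr)\,W(u,v)=X'(u)^2 .
\end{equation}
\end{lemma}

\begin{proof}
We have $\partial_v\varphi_+=-\partial_v\varphi_-$. Both functions satisfy
$$
(\partial_u\varphi)^2/E+(\partial_v\varphi)^2/G=1,\qquad \partial_u\varphi>0,
$$
so $\partial_u\varphi_+=\partial_u\varphi_-$. Thus $\varphi_+-\varphi_-$ does not depend on $u$, and it equals its limit $2\sigma(v)$ at $u=c$. Hence $\varphi_\pm=X\pm\sigma$. The displayed equation becomes $X'^2/E+G(c,v)/G=1$, which is \eqref{clairaut}.
\end{proof}

On a surface of revolution, the equality $\partial_v\varphi_+=\sqrt{G(c,v)}$ is Clairaut's relation.

\section{Liouville implies Graves, Poritsky, and Ivory}\label{sect:Lto}

Let the metric be \eqref{normal}; then $U'=G_u>0$. Introduce the time $\tau$ by $ds=(U+V)\,d\tau$, where $s$ is arc length. By the Maupertuis principle \cite[\S45]{Arn}, the geodesics in this time are exactly the solutions of
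\begin{equation}\label{newton}
\ddot u=\tfrac12U'(u),\qquad \ddot v=\tfrac12V'(v),\qquad \dot u^2+\dot v^2=U(u)+V(v).
\end{equation}

\subsection{Graves and Poritsky}\label{sect:LtoGP}

A ray of $\g_c$ starts with $u=c$ and $\dot u=0$. Therefore $u(\tau)$ is the same function for all rays, and $\dot u^2=U(u)-U(c)$. Since $\ddot u>0$, it reaches each value $u>c$ once, at a time $h(u)$.

The last equation in \eqref{newton} now gives $\dot v=\pm\sqrt{U(c)+V(v)}$. So the parameter
$$
t(v)=\int_0^v\frac{dw}{\sqrt{U(c)+V(w)}}
$$
changes with speed $\pm1$, and the rays from a point $A\in\g_c$ are the graphs
$$
t(v)=t(A)\pm h(u).
$$
As $t$ is a diffeomorphism of $\R$, the string construction is defined for all $u>c$.

The two rays arrive at $P$ with equal $\dot u>0$ and opposite $\dot v$. Hence $\nabla L=\nabla\varphi_++\nabla\varphi_-$ is a positive multiple of $\partial_u$, and the string curves are the leaves. This is (i). Moreover, $t(A_-)-t(A_+)=2h(u)$ is constant on each leaf. For $c=0$, this is (ii). \qed

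\subsection{Ivory}

Take any piecewise regular curve $(u(\tau),v(\tau))$, $0\le\tau\le T$, from $(u_1,v_1)$ to $(u_2,v_2)$, and parametrize it so that $\dot u^2+\dot v^2=U+V$. Its length is
$$
\int_0^T\!\sqrt{(U+V)(\dot u^2+\dot v^2)}\,d\tau
=\frac12\int_0^T\!\bigl(\dot u^2+U(u)\bigr)\,d\tau+\frac12\int_0^T\!\bigl(\dot v^2+V(v)\bigr)\,d\tau .
$$
The curve $(u(\tau),v(T-\tau))$ joins $(u_1,v_2)$ to $(u_2,v_1)$ and gives the same right-hand side. By the inequality $\sqrt{ab}\le(a+b)/2$, its length is at most that of the original curve. So the second diagonal is not longer than the first, and by symmetry they are equal. \qed

\begin{remark}
Along a geodesic, $\dot u^2-U$ and $\dot v^2-V$ are constant, so the reversal of $v$ preserves all of \eqref{newton}. Thus it matches the geodesics joining one pair of opposite vertices with geodesics of the same length joining the other pair, whether or not they are shortest.
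\end{remark}

\section{Ivory implies Graves}\label{sect:ItoG}

Assume (iv$'$), and let $\g_c$ be an interior leaf. Take a point $P=(u,v)$ in a thin band outside $\g_c$, and let $A=(c,w)$ be either of the points $A_\pm(P)$. The function
$$
D(u_1,v_1,u_2,v_2)=\dist\bigl((u_1,v_1),(u_2,v_2)\bigr)
$$
is smooth near $(c,w,u,v)$, and the ray $AP$ is the shortest path from $A$ to $P$. This ray is orthogonal to $\partial_u$ at $A$. By the first variation formula, at $(c,w,u,v)$ we have
$$
D_{u_1}=0,\qquad D_{v_2}=\partial_v\varphi_\pm(P).
$$

By the Ivory property, $D$ is also the distance from $(u_2,v_1)$ to $(u_1,v_2)$. As a function of the latter point, it has a unit gradient:
$$
\frac{D_{u_1}^2}{E(c,v)}+\frac{D_{v_2}^2}{G(c,v)}=1 .
$$
Hence $|\partial_v\varphi_\pm(P)|=\sqrt{G(c,v)}$ for both signs. Near $\g_c$, the coordinate $v$ increases along positive rays and decreases along negative ones. Therefore $\partial_v\varphi_+=-\partial_v\varphi_-$, and $L$ is constant on the leaves in the band. This is (i$'$). \qed

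\section{Graves implies Liouville}\label{sect:GtoL}

Assume (i$'$), and let $0<c<1$. By Lemma \ref{lem:clairaut}, the left-hand side of \eqref{clairaut} does not depend on $v$ when $u$ is slightly greater than $c$. The same is then true of its first two $u$-derivatives at $u=c$, which are
$$
WG_u\qquad\text{and}\qquad WG_{uu}+2W_uG_u=(WG_u)_u+W_uG_u .
$$
Since $c$ is arbitrary, $WG_u$ and $W_uG_u$ are functions of $u$ alone. So is their ratio $W_u/W$, because $G_u>0$. By Lemma \ref{lem:crit}, the net is Liouville. \qed

\section{Poritsky implies Liouville}\label{sect:PtoL}

Assume (ii). Then Lemma \ref{lem:clairaut} applies with $c=0$ in the whole region $u>0$. Let $t(v)$ be the Poritsky parameter, and put $t_\pm(P)=t(A_\pm(P))$. These functions are constant along the rays, whose directions are $\nabla\varphi_\pm=(X'/E,\ \pm\sigma'/G)$. Thus
\begin{equation}\label{transport}
X'\,\partial_ut_\pm\pm\sigma'\,W\,\partial_vt_\pm=0 .
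\end{equation}

By hypothesis, $t_--t_+=2h(u)$ for some function $h$, so $\partial_vt_+=\partial_vt_-$. Adding the two equations \eqref{transport}, we find that $t_++t_-$ does not depend on $u$. It therefore equals its limit $2t(v)$ at $u=0$. So $t_\pm=t(v)\mp h(u)$, and \eqref{transport} reads
\begin{equation}\label{iso}
W=\frac{X'(u)\,h'(u)}{\sigma'(v)\,t'(v)} .
\end{equation}
Hence $W_u/W$ does not depend on $v$. By \eqref{clairaut}, $G=G(0,v)+X'^2/W$, so
$$
WG_u=(X'^2)'-X'^2\,W_u/W
$$
does not depend on $v$ either. By Lemma \ref{lem:crit}, the net is Liouville. This completes the proof of Theorem \ref{thm:main}. \qed

\begin{remark}
In the coordinates \eqref{normal} we have $W=1$, so \eqref{iso} makes $\sigma't'$ constant. The curvature of $\g$ is $\kappa=U'(0)/(2\sigma'^3)$. Hence $dt$ is a constant multiple of $\kappa^{2/3}d\sigma$. For smooth metrics, this recovers Glutsyuk's theorem \cite{Gl} that the Poritsky parameter is the Lazutkin parameter.
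\end{remark}

\section{Germs of curves}\label{sect:germs}

For Theorem \ref{thm:local} we need coordinates \eqref{metric} that are smooth up to $\g$. They come from the following known fact \cite{Gl}, whose proof we include.

\begin{lemma}
Near a convex curve $\g$, its string curves together with $\g$ form a smooth foliation of the closed concave side.
\end{lemma}

\begin{proof}
Choose coordinates $(x,y)$ in which $\g=\{y=0\}$ and the concave side is $y>0$. As in Lemma \ref{lem:rays}, the points of the geodesics tangent to $\g$ are smoothly parametrized by $(x,\rho)$, where $y=\rho^2$. Let $Z(x,\rho)$ be the unit velocity of these geodesics, oriented like $\g$. For $\rho>0$, at the point $(x,\rho^2)$,
$$
Z(x,\rho)+Z(x,-\rho)=\nabla\varphi_+-\nabla\varphi_- .
$$
This field is orthogonal to $\nabla L=\nabla\varphi_++\nabla\varphi_-\neq0$, so it is tangent to the string curves. The left-hand side is smooth and even in $\rho$. By Whitney's theorem \cite{Wh}, such a function is a smooth function of $(x,\rho^2)$. On $\g$ the field is twice the unit tangent vector, and the lemma follows.
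\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:local}]
By the lemma, the net has smooth coordinates $(u,v)$ on a rectangle $[0,\varepsilon]\times J$ around $O$, with $\g=\{u=0\}$. If the rectangle is small, then $G_u>0$ by continuity.

Sections \ref{sect:prelim}--\ref{sect:PtoL} now apply with the interval $J$ in place of $\R$, and with small rectangles adjacent to $\g_c$ in place of bands. Indeed, those arguments use only pointwise identities, integration along coordinate lines, and the reversal of $v$, which keeps a curve inside the rectangle. The formulas of Section \ref{sect:LtoGP} hold whenever $A_\pm(P)$ lie in the rectangle, and this is so for all $P$ close to $O$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ag} S. I. Agafonov, \emph{Quadratic integrals of geodesic flow, webs, and integrable billiards}, J. Geom. Phys. {\bf 161} (2021), 104041.

\bibitem{Arn} V. I. Arnold, \emph{Mathematical methods of classical mechanics}, 2nd ed., Springer, New York, 1989.

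\bibitem{Bar} C.-\c{S}. B\u{a}rbat, \emph{The Liouville line element and the energy of the diagonals}, arXiv:2012.07835.

\bibitem{Bla} W. Blaschke, \emph{Eine Verallgemeinerung der Theorie der konfokalen $F_2$}, Math. Z. {\bf 27} (1928), 653--668.

\bibitem{Dar} G. Darboux, \emph{Le\c{c}ons sur la th\'eorie g\'en\'erale des surfaces}, vol.~III, Gauthier-Villars, Paris, 1894.

\bibitem{Dini} U. Dini, \emph{Sopra un problema che si presenta nella teoria generale delle rappresentazioni geografiche di una superficie su di un'altra}, Ann. Mat. Pura Appl. (2) {\bf 3} (1869), 269--294.

\bibitem{DR} V. Dragovi\'c, M. Radnovi\'c, \emph{Poncelet porisms and beyond}, Birkh\"auser, Basel, 2011.

\bibitem{Gl} A. Glutsyuk, \emph{On curves with the Poritsky property}, J. Fixed Point Theory Appl. {\bf 24} (2022), no.~2, Paper 35.

\bibitem{GIT} A. Glutsyuk, I. Izmestiev, S. Tabachnikov, \emph{Four equivalent properties of integrable billiards}, Israel J. Math. {\bf 241} (2021), 693--719. Statement numbers refer to arXiv:1909.09028.

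\bibitem{IT} I. Izmestiev, S. Tabachnikov, \emph{Ivory's theorem revisited}, J. Integrable Syst. {\bf 2} (2017), no.~1, xyx006.

\bibitem{LT} M. Levi, S. Tabachnikov, \emph{The Poncelet grid and billiards in ellipses}, Amer. Math. Monthly {\bf 114} (2007), 895--908.

\bibitem{Por} H. Poritsky, \emph{The billiard ball problem on a table with a convex boundary---an illustrative dynamical problem}, Ann. of Math. (2) {\bf 51} (1950), 446--470.

\bibitem{Wh} H. Whitney, \emph{Differentiable even functions}, Duke Math. J. {\bf 10} (1943), 159--160.

\bibitem{Zw} K. Zwirner, \emph{Orthogonalsysteme, in denen Ivorys Theorem gilt}, Abh. Math. Sem. Univ. Hamburg {\bf 5} (1927), 313--336.

\end{thebibliography}

\end{document}
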